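\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\kk{\Bbbk}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\title[An elementary resolution of the toric diagonal]
{An elementary construction of a short linear resolution of the diagonal
for smooth projective toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
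A theorem of Brown--Sayrafi provides a linear resolution of the diagonal, of
length $\dim X$ and with prescribed ranks, for every smooth projective toric
variety $X$ of Picard rank 2. We give an elementary proof. Our resolution is
an explicit subcomplex of a Koszul complex, and its exactness reduces, one
variable at a time, to a dimension count. The same argument gives explicit
linear resolutions in every Picard rank, where their existence is due to Yang.
\end{abstract}
\maketitle

\section{Introduction}

Much of the homological algebra of sheaves on $\PP^n$ can be derived from
Beilinson's resolution of the diagonal \cite{Bei78}. Analogues over toric
varieties are especially useful when they are short and consist of sums of
line bundles, since they then bound both the lengths of virtual resolutions
and the Rouquier dimension of the derived category. The purpose of this paper
is to give a simple proof of the following result of Brown--Sayrafi. We work
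over an arbitrary field $\kk$.

\begin{theorem}[{\cite[Thm.~1.1]{BS24}}]\label{thm:main}
Fix integers $r,s\ge1$ and $0\le a_1\le\cdots\le a_s$. Let
$X=\PP(\OO\oplus\OO(a_1)\oplus\cdots\oplus\OO(a_s))$ over $\PP^r$, and let $S$
be the Cox ring of $X\times X$. Set $N=\dim_\kk H^0(\FF_{a_s},\OO(r,s))$, where
the Picard group of the Hirzebruch surface $\FF_{a_s}$ is identified with
$\ZZ^2$ as in Convention~\ref{conv:basis}. Then some complex $R$ of finite rank
graded free $S$-modules has all of the following properties:
\begin{enumerate}
\item $H_n(R)=0$ for $n>0$.
\item $R$ is linear: in suitable bases, every entry of every differential is
a $\kk$-linear combination of the variables.
\item $\rank R_n=\binom{r+s}{n}N$ for all $n$. Hence the length of $R$ is
$r+s=\dim X$, and $R_n$ and $R_{r+s-n}$ have equal ranks.
\item The complex of sheaves $\widetilde R$ on $X\times X$ resolves
$\OO_\Delta$.
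\end{enumerate}
\end{theorem}

The notation is lighter if we do not specialize to Picard rank 2, so let $X$
be any smooth projective toric variety. Let
$d_1,\dots,d_m\in\Pic X=\ZZ^\rho$ be the degrees of the variables in its Cox
ring, and write the Cox ring of $X\times X$ as
$S=\kk[z_1,\dots,z_m,w_1,\dots,w_m]$. Given $\eps\in\RR^\rho$, let $R(\eps)_n$
be the free $S$-module on the symbols $t^pe_I$, where
\[
I\subseteq\{1,\dots,m\},\qquad |I|=n,\qquad
p\in\ZZ^\rho\cap\Bigl(\eps+\sum_{i\notin I}[0,d_i]\Bigr).
\]
Here $[0,d]$ is the line segment from $0$ to $d$, and the sum is a Minkowski
sum. For $I=\{i_1<\dots<i_n\}$, set
\begin{equation}\label{eq:diff}
\partial(t^pe_I)=\sum_{j=1}^n(-1)^{j-1}
\bigl(z_{i_j}\,t^p-w_{i_j}\,t^{p+d_{i_j}}\bigr)\,e_{I\setminus\{i_j\}}.
\end{equation}
Call $\eps$ \emph{generic} if $\eps+\sum_{i\in B}\RR d_i$ contains no lattice
point whenever $|B|<\rho$. This excludes only countably many proper affine
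subspaces of $\RR^\rho$, so generic points exist.

\begin{theorem}\label{thm:general}
If $\eps$ is generic, then $R(\eps)$ is a complex of graded free $S$-modules
with properties \textup{(1)}, \textup{(2)}, and \textup{(4)}, and
\[
\rank R(\eps)_n=\binom{\dim X}{n}\,\delta,
\qquad\text{where}\qquad
\delta=\sum_{\substack{B\subseteq\{1,\dots,m\}\\ |B|=\rho}}
\bigl|\det(d_i)_{i\in B}\bigr|.
\]
\end{theorem}

The idea of the proof is to replace the point $\eps$ by an arbitrary polytope.
The complex for $m$ variables is then the mapping cone of a map between two
such complexes for $m-1$ variables, and exactness comes down to the identity
$\ell c+(\ell+c+1)=(\ell+1)(c+1)$. The same one-variable calculation yields
the ranks. In the setting of Theorem~\ref{thm:main} we have $\delta\le N$, with
equality only if $s=1$ or $a_s=0$. Thus $R(\eps)$ is usually smaller than (3)
requires, and we reach the stated ranks by adding Koszul complexes that are
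exact on $X\times X$. Some excess of this kind is present in every complex
satisfying (1)--(4) when $\delta<N$; see Remark~\ref{rem:excess}.

Let us compare this with earlier arguments. Brown--Sayrafi push a Koszul
complex forward from an auxiliary toric fiber bundle over $X\times X$. They
identify the result using the cohomology of line bundles, a Fourier--Mukai
transform, and a full exceptional collection. We recover their complex for
Hirzebruch surfaces (Example~\ref{ex:hirzebruch}). In general a different
complex is needed, because theirs does not always have property (1)
(Remark~\ref{rem:BS}).

Resolutions of length $\dim X$ in arbitrary Picard rank were found by
Hanlon--Hicks--Lazarev \cite{HHL24}; see also Favero--Huang \cite{FH23}.
Brown--Erman \cite{BE24} gave a short existence proof based on Hochster's
theorem on normal semigroup rings. The resolutions of \cite{HHL24,BE24} are
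not linear in general, so they do not give (2) or (3).

The closest result to ours is that of Yang \cite[Thm.~1.1]{Yan26}: for every
complete simplicial toric variety $X$, some module representing $\OO_\Delta$
has a linear free resolution of length $\dim X$. The existence assertion in
Theorem~\ref{thm:general} is therefore Yang's, and the module that we resolve
is Yang's module in other coordinates. Yang applies the theory of cellular
resolutions from \cite{BCHSY25} to the barycentric subdivision of a shifted
periodic hyperplane arrangement. This gives a nonminimal resolution, and the
linearity of the minimal one, which is not constructed directly, is deduced by
coarsening the cell structure and studying an associated quiver. Our
contribution is the closed formula \eqref{eq:diff} for the minimal resolution,
which makes linearity evident, together with a proof that needs no cell
complexes, minimization, sheaf cohomology, or derived categories.

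Several of our ingredients are borrowed. The Koszul complex containing
$R(\eps)$ is a Laurent version of Brown--Erman's infinite rank resolution of
the diagonal \cite[\S4]{BE26}, and the idea of finding a finite subcomplex in
that resolution appears there and in \cite{BS24}. Generic shifts were used for
resolutions of the diagonal by Anderson \cite{And24} and then by Yang.
Selecting line bundles by the lattice points of a shifted zonotope is familiar
from work of \v{S}penko--Van den Bergh \cite{SVdB17} and
Halpern-Leistner--Sam \cite{HLS20}. The lattice point count \eqref{eq:count}
is also known (see e.g.\ \cite[App.~A]{LSVdB22}), although we include a proof.

\subsection*{Overview}
The one-variable calculation is in \S\ref{sec:warmup}. In \S\ref{sec:toric} we
use it to prove Theorem~\ref{thm:general}, and we then deduce
Theorem~\ref{thm:main}. The proofs use none of the results just mentioned.

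\section{Warm-up: the case of one variable}\label{sec:warmup}

Let $L=\kk[\ZZ^\rho]$ be the ring of Laurent polynomials, with monomial basis
$\{t^p\}_{p\in\ZZ^\rho}$. Polytopes in $\RR^\rho$ are convex, but they may have
any dimension and arbitrary real vertices. For a polytope $P$, let
$V(P)\subseteq L$ be the span of the $t^p$ with $p\in P\cap\ZZ^\rho$. For a
subspace $V\subseteq L$, we write $V[z,w]$ for the space of polynomials with
coefficients in $V$.

\begin{lemma}\label{lem:one}
Let $P\subseteq\RR^\rho$ be a polytope and $d\in\ZZ^\rho$ a nonzero vector. For
$c\in\NN=\{0,1,\dots\}$, set $V_c=V(P+[0,cd])$.
\begin{enumerate}
\item $\dim_\kk V_c$ is a polynomial of degree at most one in $c$.
\item If $z$ and $w$ are single variables, the following sequence is exact:
\[
0\longrightarrow V_0[z,w]\xrightarrow{\;z-t^dw\;}V_1[z,w]
\xrightarrow{\;z\,\mapsto\,t^dw\;}\bigoplus_{c\ge0}V_{c+1}\,w^c
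\longrightarrow0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the monomials of $L$ by the class of their exponent modulo $\ZZ d$. Both
maps respect this decomposition, so we may consider one class $p+\ZZ d$ at a
time. Let $J=\{\lambda\in\RR: p+\lambda d\in P\}$. Then $p+jd$ lies in
$P+[0,cd]$ if and only if $j\in J+[0,c]$. If $J$ is empty, the class
contributes nothing to any $V_c$. Otherwise $J$ is an interval
$[\alpha,\beta]$, and we choose the representative $p$ so that
$-1<\alpha\le0$. Setting $\ell=\lfloor\beta\rfloor+1\ge0$, we see that the
contribution of the class to $V_c$ has basis
\[
t^{p+jd},\qquad 0\le j<\ell+c .
\]
Only finitely many classes contribute, as $V_1$ is finite dimensional. This
proves (1).

In (2), the first map is injective because $L[z,w]$ is a domain, and the
composition is zero. The second map sends $t^{p+id}z^jw^{c-j}$ to
$t^{p+(i+j)d}w^c$ for $0\le i\le\ell$ and $0\le j\le c$, so it is surjective.
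Finally, consider the parts of the three terms of degree $c-1$, $c$, and $c$
in the variables $z,w$. Within our class, their dimensions are
\[
\ell c,\qquad(\ell+1)(c+1),\qquad\text{and}\qquad\ell+c+1 .
\]
The middle number is the sum of the other two, so the sequence is exact.
\end{proof}

\section{Smooth projective toric varieties}\label{sec:toric}

Let $X$ be a smooth projective toric variety with Cox ring
$\kk[z_1,\dots,z_m]$. The degrees $d_i=\deg z_i\in\ZZ^\rho$ are nonzero, and
$\dim X=m-\rho$. Call $B\subseteq\{1,\dots,m\}$ a \emph{chart} if it indexes the
rays outside some maximal cone of the fan of $X$. We use two standard facts
\cite[Ch.~5 and \S6.1]{CLS11}.
\begin{itemize}
\item[(A)] As $B$ ranges over the charts, the affine open sets
$U_B=\Spec\kk[z][z_i^{-1}:i\in B]_0$ cover $X$, and
$U_B\cap U_{B'}=\Spec\kk[z][z_i^{-1}:i\in B\cup B']_0$. The sheaf associated to
a graded module is obtained on $U_B$ by inverting the $z_i$ with $i\in B$ and
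taking the part of degree $0$. The same applies to the open sets
$U_B\times U_{B'}$ of $X\times X$.
\item[(B)] For each chart $B$, the vectors $(d_i)_{i\in B}$ form a basis of
$\ZZ^\rho$. There is a vector $\eta\in\ZZ^\rho$, namely any ample class, whose
coordinates in each of these bases are positive.
\end{itemize}

\begin{convention}\label{conv:basis}
For $X$ as in Theorem~\ref{thm:main}, we have $\rho=2$ and $m=r+s+2$. We put
$a_0=0$ and use the same basis of $\Pic X$ as \cite{BS24}, so that
\[
d_1=\dots=d_{r+1}=(1,0)\qquad\text{and}\qquad
d_{r+2+j}=(-a_j,1)\quad\text{for }0\le j\le s.
\]
The Hirzebruch surface $\FF_a$ is the case where $r=s=1$ and $a_1=a$. A chart
consists of one index from each of the two groups. In (B) one can take
$\eta=(1,1)=(1+a_j)(1,0)+(-a_j,1)$.
\end{convention}

\subsection{Constructing the resolution}\label{sec:construction}

In this subsection, $d_1,\dots,d_m$ may be any nonzero vectors in $\ZZ^\rho$,
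and $z$ and $w$ stand for the lists $z_1,\dots,z_m$ and $w_1,\dots,w_m$. Grade
the rings $S=\kk[z,w]\subseteq L[z,w]$ by $\ZZ^\rho\times\ZZ^\rho$, with
\[
\deg z_i=(d_i,0),\qquad\deg w_i=(0,d_i),\qquad\deg t^p=(p,-p).
\]
The binomials $f_i=z_i-t^{d_i}w_i$ are homogeneous, so their Koszul complex
$K=\bigoplus_IL[z,w]\,e_I$ is a complex of graded free $S$-modules. It has the
$S$-basis $\{t^pe_I\}$, and its differential is \eqref{eq:diff}. Let $T=L[w]$,
regarded as a graded $S$-module by means of the homomorphism of
$L[w]$-algebras
\[
\varphi\colon K_0=L[z,w]\longrightarrow T,\qquad z_i\longmapsto t^{d_i}w_i .
\]

Given a polytope $P\subseteq\RR^\rho$ and $c\in\NN^m$, write
$P_c=P+\sum_i[0,c_id_i]$. Let $\one_I\in\NN^m$ be the indicator vector of $I$,
and let $\one=(1,\dots,1)$. Define
\[
R(P)=\bigoplus_IV(P_{\one-\one_I})[z,w]\,e_I\subseteq K
\qquad\text{and}\qquad
M(P)=\bigoplus_{c\in\NN^m}V(P_{\one+c})\,w^c\subseteq T.
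\]
If $p\in P_c$, then both $p$ and $p+d_i$ lie in $P_{c+\one_{\{i\}}}$. It follows
that $R(P)$ is a subcomplex of $K$, that $M(P)$ is a graded $S$-submodule of
$T$, and that $\varphi$ maps $R(P)_0$ into $M(P)$. The terms of $R(P)$ are
graded free modules of finite rank, and $R(P)$ is linear by \eqref{eq:diff}.
When $P$ is a point $\eps$, we obtain the complex $R(\eps)$ of the introduction.

\begin{example}\label{ex:hirzebruch}
For $X=\FF_a$, the degrees are $(1,0),(1,0),(0,1),(-a,1)$. Take
$\eps=(-\frac12,-\gamma)$ with $\gamma>0$ small. The basis elements $t^pe_I$ of
$R(\eps)$ are as follows:
\[
\begin{array}{l|l}
I&p\\ \hline
\emptyset&(0,0),\ (1,0),\ \text{and }(j,1)\text{ for }-a\le j\le1\\
\{1\},\ \{2\}&(0,0)\ \text{and }(j,1)\text{ for }-a\le j\le0\\
\{3\},\ \{4\}&(0,0),\ (1,0)\\
\{1,2\}&(j,1)\text{ for }-a\le j\le-1\\
\{1,3\},\ \{1,4\},\ \{2,3\},\ \{2,4\}&(0,0)
\end{array}
\]
The ranks are $a+4$, $2a+8$, and $a+4$. This is the complex computed for
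$\FF_a$ in \cite[\S3.3]{BS24}, as one sees by substituting
$t^{(1,0)},t^{(-a,1)},1,1$ for the variables $u_0,u_1,u_2,u_3$ used there.
\end{example}

\begin{proposition}\label{prop:exact}
For every polytope $P$, the map $\varphi$ makes $R(P)$ a free resolution of
$M(P)$.
\end{proposition}

\begin{proof}
We use induction on $m$, treating all $P$ at once. If $m=0$, both $R(P)$ and
$M(P)$ are $V(P)$. Suppose $m>0$. Write $R'$ and $M'$ for the constructions
attached to $d_1,\dots,d_{m-1}$, and set $Q=P+[0,d_m]$. Separating the summands
with $m\in I$ from those with $m\notin I$ exhibits $R(P)$ as the mapping cone of
\[
f_m\colon R'(P)[z_m,w_m]\longrightarrow R'(Q)[z_m,w_m].
\]
By induction, these two complexes have homology only in degree $0$, where the
induced map is
\begin{equation}\label{eq:H0}
f_m\colon M'(P)[z_m,w_m]\longrightarrow M'(Q)[z_m,w_m].
\end{equation}
Decompose \eqref{eq:H0} according to the monomials
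$w_1^{c_1}\cdots w_{m-1}^{c_{m-1}}$. Each summand is the first map in
Lemma~\ref{lem:one}(2), for the polytope $P+\sum_{i<m}[0,(c_i+1)d_i]$ and the
vector $d_m$. Hence \eqref{eq:H0} is injective, and the substitution
$z_m\mapsto t^{d_m}w_m$ identifies its cokernel with
$\bigoplus_{c\in\NN^m}V(P_{\one+c})\,w^c=M(P)$. The long exact sequence of the
mapping cone completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
We have seen that $R(\eps)$ is linear and that it resolves $M=M(\eps)$. It
remains to compute its ranks and the sheaf $\widetilde M$.

\smallskip
\emph{The ranks.} For $c\in\NN^m$, let $h(c)$ be the number of lattice points
in $\eps+\sum_i[0,c_id_i]$. By Lemma~\ref{lem:one}(1), we have
$h=(1-c_i)\,h|_{c_i=0}+c_i\,h|_{c_i=1}$ for each $i$. Applying this for
$i=1,\dots,m$ in turn gives constants $v_B$ such that
\[
h(c)=\sum_{B\subseteq\{1,\dots,m\}}v_B\prod_{i\in B}c_i,
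\qquad\text{and therefore}\qquad
v_B=\lim_{q\to\infty}\frac{h(q\one_B)}{q^{|B|}} .
\]
If $|B|<\rho$, then $h(q\one_B)=0$ because $\eps$ is generic, so $v_B=0$. For
any $B$, the number $h(q\one_B)/q^\rho$ is a Riemann sum that converges to the
$\rho$-dimensional volume of $\sum_{i\in B}[0,d_i]$. Thus $v_B=0$ if
$|B|>\rho$, while $v_B$ is the volume of a (possibly degenerate) parallelepiped
if $|B|=\rho$. That is,
\begin{equation}\label{eq:count}
h(c)=\sum_{|B|=\rho}\bigl|\det(d_i)_{i\in B}\bigr|\prod_{i\in B}c_i .
\end{equation}
Each $B$ of size $\rho$ is disjoint from exactly $\binom{m-\rho}{n}$ sets $I$
of size $n$, so
\[
\rank R(\eps)_n=\sum_{|I|=n}h(\one-\one_I)=\binom{m-\rho}{n}\,\delta
=\binom{\dim X}{n}\,\delta .
\]

\smallskip
\emph{The sheaf.} We show that $\widetilde M=\widetilde T\cong\OO_\Delta$. Let
$B$ and $B'$ be charts. By (B), there are $b,b'\in\NN^m$, with supports exactly
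$B$ and $B'$, such that $\sum_ib_id_i=\sum_ib'_id_i=\eta$. The set
$U_B\times U_{B'}$ is the nonvanishing locus of the monomial $g=z^bw^{b'}$. For
a monomial $t^pw^c\in T$ and an integer $q\ge1$, we have
\[
g^q\cdot t^pw^c=t^{p+q\eta}\,w^{c+q(b+b')}.
\]
By the definition of $M$, this element lies in $M$ provided that
\[
p+q\eta\in\eps+qZ,\qquad\text{where}\quad Z=\sum_i[0,(b_i+b'_i)d_i].
\]
The polytope $Z$ has dimension $\rho$ and is symmetric about the point
$\frac12\sum_i(b_i+b_i')d_i=\eta$, so $\eta$ lies in its interior. Hence
$\eta+(p-\eps)/q\in Z$ for $q\gg0$, which is the required condition. We
conclude that $M[g^{-1}]=T[g^{-1}]$, and so $\widetilde M=\widetilde T$.

Next, since $t^\eta$ is a unit, $T[g^{-1}]=L[w][w_i^{-1}:i\in B\cup B']$. A
Laurent monomial $t^pw^c$ of degree $(0,0)$ has $p=0$, so (A) gives
\[
T[g^{-1}]_{(0,0)}=\kk[w][w_i^{-1}:i\in B\cup B']_0=\OO_X(U_B\cap U_{B'}).
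\]
If $z^uw^v\in S[g^{-1}]$ has degree $(0,0)$, then $\sum_iu_id_i=0$, so
$\varphi$ sends it to $w^{u+v}$. In other words, on each open set
$U_B\times U_{B'}$, the map $\OO_{X\times X}\to\widetilde T$ induced by
$\varphi|_S$ is restriction of functions to the diagonal. This map is
therefore surjective, and its kernel is the ideal sheaf of $\Delta$. Thus
$\widetilde T\cong\OO_\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Taking the $2\times2$ determinants of the degrees in
Convention~\ref{conv:basis}, we find
\[
\delta=(r+1)(s+1)+\sum_{0\le i<j\le s}(a_j-a_i).
\]
The integer $N$ counts the monomials of degree $(r,s)$ in four variables of
degrees $(1,0)$, $(1,0)$, $(0,1)$, and $(-a_s,1)$. Sorting them by the exponent
$j$ of the last variable gives
\[
N=\sum_{j=0}^s(r+ja_s+1)=(r+1)(s+1)+\binom{s+1}{2}a_s .
\]
Each difference $a_j-a_i$ is at most $a_s$, so $\delta\le N$.

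Let $G$ be the Koszul complex over $S$ on the variables $z_1,\dots,z_{r+s}$. It
is linear and exact in positive degrees, and $\rank G_n=\binom{r+s}{n}$. Since
$s\ge1$, these variables include $z_1,\dots,z_{r+1}$, which have no common zero
on $X$. Hence $\widetilde G$ is exact. By Theorem~\ref{thm:general}, for generic
$\eps$ the complex
\[
R=R(\eps)\oplus G^{\oplus(N-\delta)}
\]
has properties (1)--(4).
\end{proof}

We close with two remarks that are not needed for the proofs above.

\begin{remark}\label{rem:excess}
When $\delta<N$, the ranks in (3) force a contribution that is invisible on
$X\times X$. Indeed, let $R$ be any complex satisfying (1)--(4). In the
standard grading on $S$, properties (1)--(3) show that $H_0(R)$ has Hilbert
series $N(1-\tau)^{r+s}/(1-\tau)^{2m}$. So $H_0(R)$ has codimension $r+s$ and
multiplicity $N$. Likewise, $M(\eps)$ has codimension $r+s$ and multiplicity
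$\delta$, and its support is irreducible because $T$ is a domain. By (4), the
two modules agree away from the irrelevant locus in $\Spec S$. The remaining
multiplicity $N-\delta$ of $H_0(R)$ must therefore come from components of its
support that lie in the irrelevant locus.
\end{remark}

\begin{remark}\label{rem:BS}
If $s\ge3$ and $a_{s-1}<a_s$, then the complex of modules constructed in
\cite[\S3.3]{BS24} is not exact in positive degrees. (We refer to the arXiv
version, and in this remark we use its notation.) The rows of its first
differential are indexed by the monomials of degree $(r,s)$ in
$u_0,\dots,u_3$. An entry $y_i$ occurs only in rows divisible by $u_3$, an entry
$-x_i'$ only in rows divisible by $u_0$, and an entry $-y_i'$ only in rows
divisible by $u_0^{a_s-a_i}$. All entries of the row $u_1^su_2^{r+sa_s}$ thus
lie in the ideal $(x_0,\dots,x_r,y_s')$. So the cokernel surjects onto
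$S/(x_0,\dots,x_r,y_s')$ and has codimension at most $r+2<r+s$. The complex
satisfies (2) and (3), so the Hilbert series computation in
Remark~\ref{rem:excess} shows that it cannot satisfy (1). In particular, the
binomials defining the Koszul complex in \cite[\S3.3]{BS24} do not form a
regular sequence in these cases. The excess component found here lies in the
irrelevant locus, so this argument does not contradict property (4) for that
complex.
\end{remark}

\end{document}
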